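\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\pa}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Cubic NLS with quintic damping]
{An elementary proof of global well-posedness for cubic NLS with quintic damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli and Sparber proved that the three-dimensional cubic Schr\"odinger equation with a quadratic potential and energy-critical damping has a unique global solution, bounded in $L^{10}_{t,x}$, for all data in the energy space. We derive their theorem from one pointwise inequality for the nonlinearity, without dispersive estimates or a critical local theory. The proof also applies to nonnegative potentials on arbitrary domains.
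\end{abstract}


\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the initial value problem
\begin{equation}\label{eq:NLS}
\left\{
\begin{aligned}
i\pa_t u+\frac12\Delta u&=V(x)u+\lambda|u|^2u-i\sigma|u|^4u,\quad (t,x)\in[0,\infty)\times\R^3,\\
u(0)&=u_0,
\end{aligned}
\right.
\end{equation}
a nonlinear Schr\"odinger equation (NLS) with coupling constant $\lambda\in\R$, damping rate $\sigma>0$ and potential
\begin{equation}\label{eq:pot}
V(x)=\frac12\sum_{j=1}^3\omega_j^2x_j^2,\quad\omega_j\in\R.
\end{equation}
Some or all of the $\omega_j$ may vanish. The data belong to
\[
\Sigma=\{v\in H^1(\R^3): xv\in L^2(\R^3)\},\qquad
\|v\|_\Sigma=\|v\|_2+\|\nabla v\|_2+\|xv\|_2,
\]
where $\|\cdot\|_p$ is the norm of $L^p(\R^3)$. The equation models a trapped Bose-Einstein condensate which loses atoms by three-body recombination. For $\lambda<0$ the undamped equation has solutions which blow up. Antonelli and Sparber \cite{AS} proved that every $\sigma>0$ prevents this.

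Two features make their result delicate: the quintic power is energy-critical, and the usual energy is not conserved and need not decrease. In \cite{AS} the second difficulty is met by adding a multiple of $\|u\|_6^6$ to the energy. After a regularization and an interpolation with the dissipated mass, this gives bounds for the energy and the $L^{10}_{t,x}$ norm. The first difficulty is met by the perturbation theory of critical NLS. This takes Mehler's formula, the endpoint Strichartz estimates of \cite{KT}, a fixed point argument for $u$, $\nabla u$ and $xu$, and an iteration over intervals on which the $L^{10}_{t,x}$ norm is small. General subcritical powers were later treated along similar lines in \cite{ACS}, and critical damping in dimensions $d\ge3$ was studied in \cite{FZ}.

We shall use the sign of the damping term instead, and no dispersion at all. The idea is to cut the cubic term at the density $R=2|\lambda|/\sigma$. The part above $R$, added to the damping, is a \emph{monotone} map of $\C$. The part below $R$ is \emph{globally Lipschitz} and Hamiltonian. This one splitting gives both an $L^2$ stability estimate and a nonnegative decreasing energy. Existence then reduces to Picard iteration for a Lipschitz nonlinearity, and the $L^{10}_{t,x}$ bound to Sobolev's inequality. Such arguments usually give only weak continuity in the energy space. We obtain strong continuity by applying the stability estimate to $u(\cdot+s)$ and $u$.

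Several ingredients have a history. The equation with $\lambda=0$ and $V=0$ appears in \cite{Li,PW} and is treated by maximal monotone operators in \cite{OY}. Our truncation is a standard one, used for instance in \cite{BD} for the Ginzburg-Landau equation. Solutions of NLS on general domains are constructed as limits of Cauchy sequences in \cite{Ha}. Absorbing the focusing term into the damping gives an exponentially growing gradient bound in \cite{Da}. The idea of modifying the energy to get a bound uniform in time comes from \cite{AS}, and a multiple of the mass is added for this purpose in \cite{KMS,LS}. Finally, measuring regularity by the time increments of a semigroup is classical in interpolation theory, see \cite{LP} for the linear and \cite{Br} for the monotone case. What we add is the energy attached to the above splitting, and the observation that the $L^{10}_{t,x}$ bound and $L^2$ stability together force continuity in the energy space. No result of these papers is used in the proofs.

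The results are stated in Section \ref{sec:results}. Section \ref{sec:critical} contains the entire proof of the main theorem, and Section \ref{sec:further} the proofs of two supplements.

\section{Main results}\label{sec:results}

The following is \cite[Theorem 2.1]{AS}, with the bound made explicit.

\begin{theorem}\label{th:main}
Let $V$ be given by \eqref{eq:pot}, $\lambda\in\R$, $\sigma>0$ and $u_0\in\Sigma$. Then \eqref{eq:NLS} has exactly one solution $u\in C([0,\infty),\Sigma)$. With an absolute constant $C_0$,
\begin{equation}\label{eq:L10}
\int_0^\infty\!\!\int|u|^{10}\,dx\,dt\le\frac{C_0}{\sigma}
\left(\int\frac12|\nabla u_0|^2+\Big(V+\frac{4\lambda^2}{\sigma}\Big)|u_0|^2\,dx\right)^3.
\end{equation}
In particular, the left hand side is at most $C(\lambda,\sigma,\omega)\|u_0\|_\Sigma^6$.
\end{theorem}

Uniqueness is unconditional: no space-time integrability is required of a competing solution. Since dispersion plays no role, the proof also gives the following.

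\begin{corollary}\label{cor:general}
Let $\Omega\subset\R^3$ be open, $0\le V\in L^1_\loc(\Omega)$, $\lambda\in\R$, $\sigma>0$, and
\[
X=\{v\in H^1_0(\Omega):\sqrt V\,v\in L^2(\Omega)\}.
\]
For every $u_0\in X$, equation \eqref{eq:NLS} on $\Omega$, understood in the dual of $X$, has exactly one solution $u\in C([0,\infty),X)$. It is bounded in $X$ and satisfies \eqref{eq:L10}.
\end{corollary}

The same estimates yield continuous dependence on the data.

\begin{corollary}\label{cor:dep}
Let $T<\infty$. The map $u_0\mapsto u$ is continuous from $\Sigma$ to $C([0,T],\Sigma)$ in Theorem \ref{th:main}, and from $X$ to $C([0,T],X)$ in Corollary \ref{cor:general}.
\end{corollary}

\begin{remark}
The method of \cite{AS} also controls the Strichartz norms of $u$, $\nabla u$ and $xu$ on bounded time intervals. These bounds are not part of Theorem \ref{th:main}, and we neither use nor reprove them.
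\end{remark}

\section{The energy critical problem}\label{sec:critical}

We write $\langle v,w\rangle=\re\int v\overline w\,dx$ and
\[
Q(v,w)=\re\int\frac12\nabla v\cdot\nabla\overline w+Vv\overline w\,dx,\qquad Q(v)=Q(v,v).
\]
Let $X=\{v\in H^1(\R^3):Q(v)<\infty\}$, with $\|v\|_X^2=\|v\|_2^2+Q(v)$. Then $\Sigma\subset X\subset L^2\subset X^*$, and $\langle\cdot,\cdot\rangle$ also denotes the pairing of $X^*$ with $X$. The self-adjoint operator $H=-\frac12\Delta+V\ge0$ associated with $Q$ extends to a map $X\to X^*$ by $\langle Hv,w\rangle=Q(v,w)$. Beyond basic real and functional analysis, we use three textbook facts.

\begin{itemize}
\item[(a)] The spectral theorem for $H$. In particular, $U(t)=e^{-itH}$ is a strongly continuous group of isometries on $X$, $L^2$ and $X^*$, and it preserves $Q$.
\item[(b)] If $w\in L^2(0,T;X)$ and $\pa_tw\in L^2(0,T;X^*)$, then $w\in C([0,T],L^2)$, and $\|w\|_2^2$ is absolutely continuous with derivative $2\langle\pa_tw,w\rangle$; see \cite[Chapter III, Lemma 1.2]{Te}.
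\item[(c)] Sobolev's inequality $\|v\|_6\le S\|\nabla v\|_2$ for $v\in H^1(\R^3)$, and Hardy's inequality $\|s^{-1}\int_0^s\varphi\|_{L^2(0,\delta)}\le2\|\varphi\|_{L^2(0,\delta)}$.
\end{itemize}

Equation \eqref{eq:NLS} reads
\begin{equation}\label{eq:abstract}
\pa_tu+iHu+f(u)=0,\qquad f(z)=(\sigma|z|^4+i\lambda|z|^2)z.
\end{equation}
By Sobolev's inequality, $f$ maps bounded subsets of $X$ to bounded subsets of $L^{6/5}\subset X^*$. We call $u\in L^\infty_\loc([0,\infty),X)$ a \emph{weak solution} if it satisfies \eqref{eq:abstract} in $X^*$, or equivalently the corresponding Duhamel formula. By (b), weak solutions are continuous in $L^2$. Since $C_c^\infty$ is dense in $X$, every distributional solution in $C([0,\infty),\Sigma)$ is a weak solution.

\subsection{A-priori estimates}

Set $R=2|\lambda|/\sigma$ and $r_k=r_k(z)=\min\{|z|^2,k\}$. For $R<n\le\infty$ define
\[
f_n(z)=(\sigma r_n^2+i\lambda r_n)z,\qquad
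g(z)=(|\lambda|R+\lambda r_R)z,\qquad h_n=f_n-ig.
\]
Thus $f_\infty=f$, and $f_n$ is globally Lipschitz for finite $n$. The map $g$ is Lipschitz with constant $K=4|\lambda|R$, and $g(z)$ is a nonnegative multiple of $z$. The pointwise inequality on which the proof rests is the following.

\begin{lemma}\label{lem:point}
Let $R<n\le\infty$ and let $z$ be an absolutely continuous complex function of one real variable. Then, almost everywhere,
\begin{equation}\label{eq:point}
\re\big(h_n(z)'\,\overline{z'}\big)\ge\frac\sigma2\,r_n^2\,|z'|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $h_n(z)=(\sigma r_n^2+i\lambda(r_n-r_R)-i|\lambda|R)z$. Write $z\overline{z'}=a+ib$ with $a,b$ real. Then $r_k'=2a\mathbf 1_{\{|z|^2<k\}}$ almost everywhere, and so
\[
\re\big(h_n(z)'\,\overline{z'}\big)
=\sigma r_n^2|z'|^2+4\sigma r_na^2\,\mathbf 1_{\{|z|^2<n\}}-2\lambda ab\,\mathbf 1_{\{R\le|z|^2<n\}}.
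\]
Where $R\le|z|^2<n$, we have $2|\lambda ab|\le\frac\sigma2R|z|^2|z'|^2\le\frac\sigma2r_n^2|z'|^2$.
\end{proof}

Integrating \eqref{eq:point} along a segment shows that $h_n$ is monotone. Since $f_n=h_n+ig$, it follows that
\begin{equation}\label{eq:mono}
\re\big((f_n(z_1)-f_n(z_2))\,\overline{(z_1-z_2)}\big)\ge-K|z_1-z_2|^2,\qquad z_1,z_2\in\C.
\end{equation}
This already settles uniqueness.

\begin{corollary}\label{cor:stab}
Any two weak solutions $u,v$ satisfy
\begin{equation}\label{eq:stab}
\|u(t)-v(t)\|_2\le e^{Kt}\|u(0)-v(0)\|_2,\qquad t\ge0.
\end{equation}
\end{corollary}

\begin{proof}
Let $w=u-v$. As $\langle iHw,w\rangle=0$, fact (b) and \eqref{eq:mono} give
$\frac12\frac d{dt}\|w\|_2^2=-\langle f(u)-f(v),w\rangle\le K\|w\|_2^2$.
\end{proof}

Our energy is the Hamiltonian of the Lipschitz part $g$:
\[
E(v)=Q(v)+\int G(v)\,dx,\qquad
G(z)=\int_0^{|z|^2}\big(|\lambda|R+\lambda\min\{s,R\}\big)\,ds.
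\]
The gradient of $G$ on $\C=\R^2$ is $2g$, and
\begin{equation}\label{eq:G}
0\le G(z)\le\frac{4\lambda^2}\sigma|z|^2,\qquad
\big|G(z+\zeta)-G(z)-2\re(g(z)\overline\zeta)\big|\le K|\zeta|^2.
\end{equation}
In particular, $E\ge Q$, and $\int G(v)\,dx$ is continuous on $L^2$.

\begin{proposition}\label{prop:trunc}
Let $u_0\in X$ and $R<n<\infty$. There is $u_n\in C([0,\infty),X)$ with
\begin{equation}\label{eq:duhamel}
u_n(t)=U(t)u_0-\int_0^tU(t-s)f_n(u_n(s))\,ds.
\end{equation}
For all $t\ge0$ it satisfies $\|u_n(t)\|_2\le\|u_0\|_2$ and, with $C_0=24S^6$,
\begin{equation}\label{eq:energy-n}
E(u_n(t))^3+\frac\sigma{C_0}\int_0^t\|r_n(u_n)^2u_n\|_2^2\,ds\le E(u_0)^3.
\end{equation}
\end{proposition}

\begin{proof}
Let $L$ be the Lipschitz constant of $f_n$, so that $\|f_n(v)\|_X\le L\|v\|_X$. For $T=1/(2L)$, the right hand side of \eqref{eq:duhamel} defines a contraction on the closed subset $\{u:\sup_t\|u(t)\|_X\le2\|u_0\|_X\}$ of $C([0,T],L^2)$. (This choice of metric is Kato's \cite{Ka}.) Since $T$ does not depend on the data, iteration gives a global solution $u=u_n$. The function $f_n(u)$ is continuous in $L^2$ and locally bounded in $X$, hence locally integrable in $X$. By \eqref{eq:duhamel}, $U(-t)u(t)$ is locally absolutely continuous in $X$, and $u\in C([0,\infty),X)\cap C^1([0,\infty),X^*)$. The mass does not increase, by (b) and $\langle f_n(u),u\rangle\ge0$.

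For almost every $t$ we have
\begin{align*}
\frac12\frac d{dt}Q(u)&=-Q(f_n(u),u),\\
\frac12\frac d{dt}\int G(u)\,dx&=\langle\pa_tu,g(u)\rangle=Q(ig(u),u)-\langle f_n(u),g(u)\rangle.
\end{align*}
The first line follows from $Q(u)=Q(U(-t)u)$. The second holds for every $t$ by \eqref{eq:G}, because $g(u(t))\in X$ and $\zeta=u(t+\tau)-u(t)$ obeys $\|\zeta\|_2^2\le\|\zeta\|_X\|\zeta\|_{X^*}=o(\tau)$. Both right hand sides are locally bounded, so $E(u)$ is locally Lipschitz.

Now add the two lines. We have $\langle f_n(u),g(u)\rangle\ge0$ and $V\re(h_n(u)\overline u)\ge0$. Applying Lemma \ref{lem:point} on almost every line parallel to a coordinate axis, we find
\[
\frac d{dt}E(u)\le-2Q(h_n(u),u)\le-\frac\sigma2\|r_n\nabla u\|_2^2,\qquad r_n=r_n(u).
\]
On the other hand, $|\nabla(r_nu)|\le3r_n|\nabla u|$ and $\|r_n\|_3\le\|u\|_6^2\le2S^2E(u)$, whence
\[
\|r_n^2u\|_2\le\|r_n\|_3\|r_nu\|_6\le6S^3E(u)\|r_n\nabla u\|_2.
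\]
Together these give $\frac d{dt}E(u)^3\le-\frac\sigma{24S^6}\|r_n^2u\|_2^2$, and \eqref{eq:energy-n} follows.
\end{proof}

\subsection{Removing the truncation}

\begin{proposition}\label{prop:exist}
For every $u_0\in X$ there is a weak solution with $u(0)=u_0$. It satisfies $f(u)\in L^2_\loc([0,\infty),L^2)$, $\|u(t)\|_2\le\|u_0\|_2$, and
\begin{equation}\label{eq:energy}
E(u(t))^3+\frac\sigma{C_0}\int_0^t\|u\|_{10}^{10}\,ds\le E(u_0)^3,\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:trunc}, $u_n(t)$ is bounded in $X$, and so in $L^6$, uniformly in $n$ and $t$. Let $R<n<m$ be integers and $w=u_n-u_m$. The function $f_m(u_m)-f_n(u_m)$ vanishes outside the set $\{x:|u_m|^2>n\}$, whose measure is at most $n^{-3}\|u_m\|_6^6$. On that set it is bounded by $2\sigma r_m(u_m)^2|u_m|$. Thus (b), \eqref{eq:mono} and H\"older's inequality with exponents $2,3,6$ yield
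\[
\frac12\frac d{dt}\|w\|_2^2\le K\|w\|_2^2+\langle f_m(u_m)-f_n(u_m),w\rangle
\le K\|w\|_2^2+\frac Cn\|r_m(u_m)^2u_m\|_2.
\]
By \eqref{eq:energy-n} and Gronwall's lemma, $\sup_{[0,T]}\|w\|_2^2\le C_T/n$. Hence $u_n$ converges to some $u$ in $C([0,T],L^2)$ for every $T$, and along a subsequence almost everywhere. For each $t$ the convergence also holds weakly in $X$. Lower semicontinuity and Fatou's lemma now give \eqref{eq:energy}, and the mass bound is preserved.

Since $|f_n(z)|\le C(1+r_n^2)|z|$, the subsequence $f_n(u_n)$ is bounded in $L^2((0,T)\times\R^3)$. It converges to $f(u)$ almost everywhere, and therefore weakly in this space. So we can pass to the limit in \eqref{eq:duhamel}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

Let $u$ be given by Proposition \ref{prop:exist}. Uniqueness follows from Corollary \ref{cor:stab}, and \eqref{eq:L10} from \eqref{eq:energy} and \eqref{eq:G}. It remains to show that $u\in C([0,T],\Sigma)$ for every $T$.

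\smallskip
\emph{Step 1: continuity in $X$.} Consider the seminorms
\[
D_\delta(v)=\left(\int_0^\delta\|U(s)v-v\|_2^2\,\frac{ds}{s^2}\right)^{1/2}.
\]
Since $\int_0^\infty|e^{-is\mu}-1|^2s^{-2}\,ds=\pi\mu$ for $\mu\ge0$, the spectral theorem gives $D_\infty(v)^2=\pi Q(v)$. For $v\in X$ it follows that $D_\delta(v)\to0$ as $\delta\to0$, and that
\begin{equation}\label{eq:split}
\sqrt{\pi Q(v)}\le D_\delta(v)+2\delta^{-1/2}\|v\|_2.
\end{equation}

Put $\varphi(t)=\|f(u(t))\|_2$, which belongs to $L^2_\loc([0,\infty))$. Let $0\le t\le T$ and $s>0$. Duhamel's formula, and \eqref{eq:stab} for the solutions $u(\cdot+s)$ and $u$, give
\[
\|u(t+s)-U(s)u(t)\|_2\le\int_t^{t+s}\varphi,\qquad
\|u(t+s)-u(t)\|_2\le e^{KT}\|u(s)-u_0\|_2.
\]
Using the first inequality also at $t=0$, we obtain
\[
\|U(s)u(t)-u(t)\|_2\le e^{KT}\Big(\|U(s)u_0-u_0\|_2+\int_0^s\varphi\Big)+\int_t^{t+s}\varphi.
\]
Divide by $s$ and take the norm in $L^2(0,\delta)$. By Hardy's inequality,
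\begin{equation}\label{eq:tight}
D_\delta(u(t))\le e^{KT}\big(D_\delta(u_0)+2\|\varphi\|_{L^2(0,\delta)}\big)+2\|\varphi\|_{L^2(t,t+\delta)}.
\end{equation}
Hence $\eta(\delta)=\sup_{t\le T}D_\delta(u(t))$ tends to zero with $\delta$. For $t,t'\in[0,T]$, \eqref{eq:split} gives
\[
\sqrt{\pi Q(u(t')-u(t))}\le2\eta(\delta)+2\delta^{-1/2}\|u(t')-u(t)\|_2.
\]
Letting first $t'\to t$ and then $\delta\to0$, we conclude that $u\in C([0,T],X)$. If no $\omega_j$ vanishes, then $X=\Sigma$ and the proof is finished.

\smallskip
\emph{Step 2: the weight, if some $\omega_j$ vanish.} We localize the usual virial estimate. For $\ell,k>0$ let $\chi=\min\{(|x|-\ell)_+,k\}$. Multiplication by $\chi$ is bounded on $X$ and $X^*$, so (b) applies to $\chi u$ and gives
\[
\frac12\frac d{dt}\|\chi u\|_2^2=\int\chi\nabla\chi\cdot\im(\overline u\nabla u)\,dx-\sigma\int\chi^2|u|^6\,dx
\le\|\chi u\|_2\|\nabla u\|_{L^2(|x|>\ell)}.
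\]
Integrating and letting $k\to\infty$, we get
\begin{equation}\label{eq:tail}
\sup_{t\le T}\|(|x|-\ell)_+u(t)\|_2\le\|(|x|-\ell)_+u_0\|_2+\int_0^T\|\nabla u\|_{L^2(|x|>\ell)}\,dt.
\end{equation}
The right hand side tends to zero as $\ell\to\infty$, by dominated convergence. Thus $|x|u$ is the uniform limit of the functions $\min\{|x|,\ell\}u\in C([0,T],L^2)$, and $u\in C([0,T],\Sigma)$. \qed

\section{Proofs for general potentials and the dependence on the data}\label{sec:further}

\begin{proof}[Proof of Corollary \ref{cor:general}]
The form $Q$ with domain $X$ is closed, nonnegative and densely defined in $L^2(\Omega)$, so (a) and (b) hold. Sobolev's inequality holds on $H^1_0(\Omega)$ with the same constant, and Lipschitz maps of $\C$ which fix the origin preserve $H_0^1(\Omega)$. Up to the end of Step 1, the treatment of weak solutions in Section \ref{sec:critical} uses only these facts and $V\ge0$.
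\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dep}]
Let $u_0^k\to u_0$ in $X$, with solutions $u^k$ and $u$. By \eqref{eq:stab}, $u^k\to u$ in $C([0,T],L^2)$ for every $T$. Put $\varphi_k=\|f(u^k)\|_2$, so that $\varphi_k^2\le C(1+\|u^k\|_{10}^{10})$, and let $0<\delta\le1$. From \eqref{eq:energy}, lower semicontinuity and Fubini's theorem,
\begin{gather*}
\limsup_{k\to\infty}\|\varphi_k\|_{L^2(0,\delta)}^2\le C\big(\delta+E(u_0)^3-E(u(\delta))^3\big),\\
\int_0^T\|\varphi_k\|_{L^2(t,t+\delta)}^2\,dt\le\delta\,\|\varphi_k\|^2_{L^2(0,T+1)}\le C_T\delta.
\end{gather*}
Both bounds tend to zero with $\delta$, since $u$ is continuous in $X$. Also $D_\delta(u_0^k)\to D_\delta(u_0)$. Hence \eqref{eq:tight} gives
\[
\lim_{\delta\to0}\,\limsup_{k\to\infty}\int_0^TD_\delta(u^k(t))^2\,dt=0,
\]
and \eqref{eq:split}, applied to $u^k(t)-u(t)$, shows that $u^k\to u$ in $L^2(0,T;X)$ for every $T$.

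It follows that $E(u^k(\cdot))\to E(u(\cdot))$ in $L^1_\loc([0,\infty))$, and we also have convergence at $t=0$. The functions $E(u^k(\cdot))$ are nonincreasing, because uniqueness allows us to apply \eqref{eq:energy} from any initial time. Their limit is continuous, so they converge locally uniformly. If $t_k\to t$, then $u^k(t_k)\to u(t)$ in $L^2$ and $Q(u^k(t_k))\to Q(u(t))$, whence $u^k(t_k)\to u(t)$ in $X$. This proves convergence in $C([0,T],X)$.

Suppose finally that $V$ is given by \eqref{eq:pot} and $u_0^k\to u_0$ in $\Sigma$. Then the right hand side of \eqref{eq:tail} for $u^k$ converges to that for $u$, which is small for large $\ell$. Therefore $|x|u^k\to|x|u$ in $C([0,T],L^2)$.
\end{proof}

\end{document}
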